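\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\Rem}{\operatorname{Rem}}

\begin{document}

\begin{flushleft}\huge
\textbf{Stable Limits and Inconsistency of the Empirical Spatial Extremogram under Long Range Dependence}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
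\vspace*{2ex}
\textbf{ABSTRACT.} The limit theory of the empirical extremogram of a max-stable field has so far required a summable extremogram. We remove this restriction. For every stationary max-stable field on $\Z^d$ we reduce the estimator to a Poisson sum over clusters of exceedances. We then derive the phase diagram for Brown-Resnick fields with logarithmically growing variogram, whose extremogram decays like a power of the lag. If this power is less than $d$ and the threshold grows polynomially, the limit is stable, with an explicit index that depends on the threshold. If the power is less than $d/2$, the estimator becomes inconsistent at high thresholds: it converges to the extremogram of a different Brown-Resnick field, and the Hill estimator converges to a wrong tail index. We find the exact exponent of the number of order statistics needed for consistency, give a corrected estimator, and disprove a conjecture of Oesting and Rapp on the rate of convergence.\\
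\vspace*{2ex}
\textit{Keywords:} Brown-Resnick process; extremogram; Hill estimator; log-correlated field; long range dependence; stable law
\end{flushleft}

\section{Introduction}

Storms, droughts and heat waves can cover very large regions. To assess the risk they pose, one has to estimate how extremes at different sites depend on each other, often from a single spatial sample. A standard nonparametric tool is the \textit{extremogram} of \citet{DM}, which \citet{CDG} carried over to random fields. For a stationary field $\{X_s,s\in\Z^d\}$ and sets $A,B$ bounded away from zero, it is
\[
\rho_{AB}(h)=\lim_{m\to\infty}\rho_{AB,m}(h),\qquad \rho_{AB,m}(h)=P(X_h\in mB\mid X_0\in mA).
\]
Given observations on $\Lambda_n=\{1,\dots,n\}^d$ and a threshold $m=m_n\to\infty$, the \textit{empirical spatial extremogram} (ESE) is
\begin{equation}\label{ese}
\hat\rho_{AB,m}(h)=\frac{\sum_{s,s+h\in\Lambda_n}I\{X_s\in mA,\,X_{s+h}\in mB\}/n(h)}{\sum_{s\in\Lambda_n}I\{X_s\in mA\}/n^d},
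\end{equation}
where $n(h)$ counts the terms in the numerator and $0/0=0$. We write $\chi(h)$ for $\rho_{AB}(h)$ when $A=B=(1,\infty)$.

\citet{CDG} and \citet{BK} proved asymptotic normality of the ESE under mixing and anti-clustering conditions, with max-stable fields as the main examples. For max-stable time series, \citet{OR} showed that $\sum_h\chi(h)<\infty$ is enough. This condition is equivalent to short range dependence of the excursion sets (\citet{MORS}). In the long range dependent case, \citet{OR} computed the variance of the denominator of (\ref{ese}) and conjectured that it gives the rate of convergence. Limit theorems under long memory are available for stochastic volatility models (\citet{KS}) and linear time series (\citet{SOS}). We know of none for the ESE of a max-stable field.

In this paper we solve the problem for the most widely used max-stable model, the Brown-Resnick field. Its extremogram decays like a power, $\chi(h)=|h|^{-\lambda/4+o(1)}$, exactly when its semivariogram satisfies $\delta(h)\sim\lambda\log|h|$. Let $\lambda<4d$, so that $\chi$ is not summable, and let $m=n^{b+o(1)}$ with $b<d$, so that the expected number of exceedances grows polynomially. We find four regimes.
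\begin{itemize}
\item If $b=0$, the ESE is asymptotically normal at a nonstandard rate.
\item If $0<b<\lambda/2$, it is consistent and has a stable limit with index $\max\{2\lambda/(\lambda+2b),\lambda/(2d)\}\in(1,2)$. One stable variable drives the errors at all lags.
\item If $\lambda<2d$ and $\lambda/2<b<\sqrt{2d\lambda}-\lambda/2$, it converges in probability to an explicit wrong limit, although the number of observed exceedances grows polynomially.
\item If $\lambda<2d$ and $b>\sqrt{2d\lambda}-\lambda/2$, no exceedance is observed.
\end{itemize}
Using an empirical quantile as the threshold does not help. The estimator of $\chi$ based on the $n^{\kappa+o(1)}$ largest observations is consistent if and only if $\kappa\ge d-\lambda/2$. Thus a higher threshold, the usual remedy for bias, can create a bias that does not vanish.

The cause is that large clusters of exceedances have an atypical shape. A cluster is a level set of a log-correlated Gaussian field, and around its points this field has the wrong drift. For the planar discrete Gaussian free field, such a change of drift was established by \citet{BL}, following work of \citet{Dav} on the size of level sets. We need it for general variograms in any dimension and on rare events, together with regular variation of the cluster size. We obtain both from an invariance property of the exponent measure, with no Markov property and no convergence theorem for multiplicative chaos. Our preliminary bounds adapt the moment and rooted measure arguments of that theory (\citet{Kah}, \citet{Ber}). Related transitions are known for sums of independent random exponentials (\citet{BBM}) and for the persistence of branching populations (\citet{Kab}).

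Section \ref{sec.main} states the results. Section \ref{sec.ex} gives examples, including the counterexample to the conjecture of \citet{OR}. Section \ref{sec.app} applies the results to the correction of the ESE. All theorems are proved in the Appendix.

\section{Asymptotics of the ESE}\label{sec.main}

\subsection{Definitions and notation}

Let $\{X_s,s\in\Z^d\}$ be a stationary max-stable field with unit Fr\'echet marginals. By \citet{dH}, $\log X_s=\sup_j f_j(s)$, where $\{f_j\}$ is a Poisson process on $[-\infty,\infty)^{\Z^d}$. Its intensity $\nu$, the \textit{exponent measure} on the logarithmic scale, is translation invariant. Write $\nu[\Psi;\mathcal S]=\int_{\mathcal S}\Psi\,d\nu$. Then
\begin{equation}\label{hom}
\nu(f(0)>0)=1,\qquad \nu(f(0)>0,f(h)>0)=\chi(h),\qquad \nu[\Psi(f+x)]=e^x\nu[\Psi(f)]\quad(x\in\R).
\end{equation}

Throughout, $|\cdot|$ is the maximum norm and $H$ is a finite set of non-zero lags. The sets $A,B$ are Borel with Lebesgue null boundaries, and $A$ has positive Lebesgue measure. After rescaling $m$, we may assume $A,B\subset(1,\infty)$. Put $\mu_\theta(A)=\int_A\theta x^{-\theta-1}dx$ for $\theta>0$.

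The \textit{cluster size} of $f$ is
\[
K=K(f)=\#\{s\in\Lambda_n:f(s)>0\}.
\]
A \textit{local function} is a Borel function $F$ of $(y_h)_{h\in H_F}$, where $H_F$ is finite and contains $0$, such that $|F(y)|\le I\{y_0>0\}$ and $F(y)=F(y\vee0)$. We set
\[
K_F(f)=\sum_{s:\,s+H_F\subset\Lambda_n}F(f(s+\cdot)),
\]
so that $|K_F|\le K$. The ESE is built from $F_A(y)=I\{e^{y_0}\in A\}$ and $F_h(y)=I\{e^{y_0}\in A,e^{y_h}\in B\}$.

\subsection{Max-stable fields on a lattice}

Let $w(x)=x^2\wedge x$. Since $\nu[K]=n^d$, there is a unique $c_n>0$ with
\begin{equation}\label{cn}
\nu[w(K/c_n)]=m.
\end{equation}
Let $Q_n$ be the probability measure $m^{-1}w(K/c_n)\,d\nu$. The departure of a cluster from the true extremogram is measured by the bounded vector
\[
\Xi_n(f)=\left[\frac{K_{F_h}(f)-\rho_{AB}(h)K_{F_A}(f)}{\mu_1(A)K(f)}\right]_{h\in H}.
\]

\begin{theorem}\label{thm.general}
Let $X$ be any stationary max-stable field as above. Suppose $m\to\infty$ and $c_n=o(n^d/m)$. If $(K/c_n,\Xi_n)$ converges in law under $Q_n$ to $(\xi,\Xi)\in[0,\infty]\times\R^H$, then
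\begin{equation}\label{stat}
\frac{n^d}{mc_n}\big[\hat\rho_{AB,m}(h)-\rho_{AB,m}(h)\big]_{h\in H}
\end{equation}
converges to the infinitely divisible law with characteristic function
\begin{equation}\label{cf}
z\mapsto\exp E\left[\frac{e^{i\xi\ip z\Xi}-1-i\xi\ip z\Xi}{\xi^2\wedge\xi}\right],
\end{equation}
where the integrand is defined by continuity at $\xi=0$ and $\xi=\infty$. Moreover, $\rho_{AB,m}(h)-\rho_{AB}(h)=O(1/m)$.
\end{theorem}

The theorem also holds along subsequences. By compactness, it therefore describes every limit point of (\ref{stat}). A first consequence is the extension of the theorem of \citet{OR} to fields and general sets.

\begin{corollary}\label{cor.srd}
If $\sum_h\chi(h)<\infty$, $m\to\infty$ and $m=o(n^d)$, then
\[
\sqrt{n^d/m}\,\big[\hat\rho_{AB,m}(h)-\rho_{AB,m}(h)\big]_{h\in H}\xrightarrow{d}N(0,\Sigma),
\]
with $\Sigma$ as given in Appendix A.
\end{corollary}

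\subsection{Brown-Resnick fields with long range dependence}

Let $W$ be a centered Gaussian field with $W_0=0$ and $\var(W_t-W_s)=2\delta(t-s)$. The Brown-Resnick field of \citet{KSH} has exponent measure
\begin{equation}\label{br}
\nu=\int_\R e^{-a}P(a+W-\delta\in\cdot)\,da.
\end{equation}
We impose one condition.

\medskip\noindent
(\textbf{M}) As $|t|\to\infty$, $\delta(t)/\log|t|\to\lambda\in(0,\infty)$, and $\delta(t+h)-\delta(t)\to0$ for each $h\in\Z^d$.
\medskip

With $\mathcal E$ standard exponential and independent of $W$, define for $\theta>0$
\[
Y^\theta_t=\mathcal E/\theta+W_t-\theta\delta(t),\qquad
\rho^\theta_{AB}(h)=P\big(e^{Y^\theta_h}\in B\,\big|\,e^{Y^\theta_0}\in A\big).
\]
The law of $Y^1$ is the restriction of $\nu$ to $\{f(0)>0\}$, so $\rho^1_{AB}=\rho_{AB}$. For $A=B=(1,\infty)$, $\rho^\theta_{AB}(h)$ equals
\begin{equation}\label{chitheta}
\chi_\theta(h)=2\bar\Phi\big(\theta\sqrt{\delta(h)/2}\big),
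\end{equation}
where $\bar\Phi$ is the standard normal tail. This is the extremogram of the Brown-Resnick field with semivariogram $\theta^2\delta$. Under (\textbf M) we have $\delta(h)>0$ for $h\ne0$, since otherwise $\delta$ would be periodic. Hence $\chi_\theta(h)$ is strictly decreasing in $\theta$.

For $1<\alpha<2$, let $Z_\alpha$ be the mean zero stable variable with L\'evy measure $(2-\alpha)(\alpha-1)x^{-\alpha-1}dx$ on $(0,\infty)$. Let $Z_2$ be standard normal.

\begin{theorem}\label{thm.main}
Let $X$ be a Brown-Resnick field satisfying (\textbf M) with $\lambda<4d$. Suppose $m\to\infty$ and $\log m/\log n\to b\in[0,d)$. Put
\[
\theta=\min\Big\{\frac12+\frac b\lambda,\ \frac{2d}\lambda\Big\},\qquad\alpha=\frac1\theta,\qquad b_c=\sqrt{2d\lambda}-\frac\lambda2.
\]
\begin{enumerate}
\item[(i)] If $b<\lambda/2$, then $\alpha\in(1,2]$, $n^d/(mc_n)=n^{(1-\theta)(\lambda\theta/2-b)+o(1)}\to\infty$, and
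\begin{equation}\label{stable}
\frac{n^d}{mc_n}\big[\hat\rho_{AB,m}(h)-\rho_{AB,m}(h)\big]_{h\in H}\xrightarrow{d}
\frac{\mu_\theta(A)}{\mu_1(A)}\big[\rho^\theta_{AB}(h)-\rho_{AB}(h)\big]_{h\in H}\,Z_\alpha .
\end{equation}
\item[(ii)] If $\lambda<2d$ and $\lambda/2\le b<b_c$, then $\theta\ge1$ and
\[
\hat\rho_{AB,m}(h)\xrightarrow{p}\rho^\theta_{AB}(h).
\]
For some $k_n=n^{d-\lambda\theta^2/2+o(1)}$, the number of exceedances of $m$ divided by $k_n$ converges in law to a positive $\alpha$-stable variable if $b>\lambda/2$, and to $1$ if $b=\lambda/2$.
\item[(iii)] If $\lambda<2d$ and $b>b_c$, then $P(\max_{s\in\Lambda_n}X_s>m)\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
In (\ref{stable}) one may center at $\rho_{AB}(h)$ when $b>(1-\theta)(\lambda\theta/2-b)$. For $A=B=(1,\infty)$ all coefficients of $Z_\alpha$ are strictly positive. The limit is then non-degenerate, and the errors at different lags have the same sign with probability tending to one.
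\end{remark}

\begin{remark}\label{rem.crit}
Corollary \ref{cor.srd} covers $\lambda>4d$. If $\lambda=4d$ and $0<b<d$, then $c_n=n^{(d-b)/2+o(1)}$ and all limit points of (\ref{stat}) are Gaussian, possibly degenerate; see Appendix C. We do not treat the boundary $b=b_c$, or observations at random locations.
\end{remark}

\subsection{Empirical quantiles as thresholds}

In practice the threshold is the $(k+1)$-st largest observation $u_n$. Let $\hat\chi_k(h)$ be the ESE with $A=B=(1,\infty)$ and $u_n$ in place of $m$. Let
\[
\hat\gamma_k=k^{-1}\sum_{s\in\Lambda_n}\log_+(X_s/u_n)
\]
be the Hill estimator of the extreme value index, whose true value is $1$.

\begin{theorem}\label{thm.random}
Let $X$ be a Brown-Resnick field satisfying (\textbf M), and suppose $\log k/\log n\to\kappa\in(0,d)$. Then, for every $h\neq 0$,
\begin{equation}\label{wrong}
\hat\chi_k(h)\xrightarrow{p}\chi_\vartheta(h),\qquad\hat\gamma_k\xrightarrow{p}\frac1\vartheta,\qquad\text{where }\ \vartheta=\max\Big\{1,\sqrt{2(d-\kappa)/\lambda}\Big\}.
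\end{equation}
In particular, each estimator is consistent if and only if $\kappa\ge d-\lambda/2$. If $\lambda<4d$ and $\kappa>d-\lambda/2$, then (\ref{stable}) holds with $\hat\chi_k$ in place of $\hat\rho_{AB,m}$, where $A=B=(1,\infty)$, $n^dP(X_0>m)=k$ and $b=d-\kappa$.
\end{theorem}

Theorem \ref{thm.general} is proved in Appendix A. Appendix B describes the large clusters, and Appendix C deduces Theorems \ref{thm.main} and \ref{thm.random}.

\section{Examples}\label{sec.ex}

\subsection{Logarithmic variograms}

Condition (\textbf M) holds for the de Wijs type semivariograms $\delta(h)=(\lambda/a)\log(1+\|h\|^a)$, where $0<a\le2$ and $\|\cdot\|$ is the Euclidean norm. It also holds when $W$ is a multiple of the discrete Gaussian free field on $\Z^2$ pinned at the origin.

\begin{example}
Let $d=2$ and $\delta(h)=\lambda\log(1+\|h\|)$. Use the largest $k=n$ of the $n^2$ observations, so that $\kappa=1$. Theorem \ref{thm.random} gives the following behavior of $\hat\chi_k(h)$.
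\begin{center}
\begin{tabular}{ll}
\hline
$6\le\lambda<8$ & consistent, stable limit of index $\lambda/4$\\
$2<\lambda\le6$ & consistent, stable limit of index $2\lambda/(\lambda+2)$\\
$0<\lambda\le2$ & converges to $2\bar\Phi\big(\sqrt{\log(1+\|h\|)}\big)$\\
\hline
\end{tabular}
\end{center}
The last limit does not depend on $\lambda$. However strong the true dependence is, the ESE reports the extremogram of the model with $\lambda=2$.
\end{example}

\subsection{Time series with a power law extremogram}

Let $d=1$ and $\chi(t)=Ct^{-\beta}$ for $t\ge1$, where $0<\beta<1$. \citet[Section 5]{OR} conjectured that $\sqrt{n^\beta P(X_0>m)}\,(\hat\rho_{AA,m}(h)-\chi(h))$, with $A=(1,\infty)$, has a non-degenerate limit for such max-stable time series.

\begin{example}
For every $\beta\in(0,1)$ and $0<C\le2\bar\Phi(\sqrt2)$ there is a Brown-Resnick time series with $\chi(t)=Ct^{-\beta}$ for all $t\ge1$. If $m=n^b$ with $\beta/3<b<\beta$, the above statistic tends to $0$ in probability.
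\end{example}

\begin{proof}
For real $t\ge1$ define $z=z(t)\ge\sqrt2$ by $2\bar\Phi(z)=Ct^{-\beta}$. Put $\delta(\pm t)=2z(t)^2$ and $\delta(0)=0$. Let $M(z)\le1/z$ be the Mills ratio. Then $\delta'(t)=4\beta zM(z)/t\le4/t$, and
\[
\frac{d\log(zM(z))}{d\log t}=\beta\{M(z)(z+1/z)-1\}\le\beta/z^2<1.
\]
So $\delta'$ decreases. Also $\delta(2)-\delta(1)\le4\le\delta(1)$. The increments of $\delta$ on $\{0,1,\dots\}$ therefore decrease to $0$, and $\delta$ is a nonnegative combination of the semivariograms $|t|\wedge j$, $j\ge1$. Hence $\delta$ is a semivariogram. It satisfies (\textbf M) with $\lambda=4\beta$, and (\ref{chitheta}) gives the required extremogram.

The function $\theta\mapsto(1-\theta)(\lambda\theta/2-b)$ equals $(\beta-b)/2$ at $1/2$ and is strictly increasing up to $1/2+b/\lambda$. By Theorem \ref{thm.main}(i), the random error is $o_p(n^{-(\beta-b)/2})$. The bias $O(n^{-b})$ is also negligible, since $b>\beta/3$. The estimator of \citet{OR} treats the end of the sample differently, but this changes it by only $O_p(m/n)$.
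\end{proof}

\section{Application}\label{sec.app}

When too few order statistics are used, (\ref{wrong}) shows that the ESE understates extremal dependence at every lag and that the Hill estimator understates the weight of the tail. Both errors make the field look safer than it is. Since they are governed by the same number $\vartheta$, one can be used to remove the other.

\begin{corollary}
Under the assumptions of Theorem \ref{thm.random}, for all $\lambda>0$ and $\kappa\in(0,d)$,
\[
2\bar\Phi\Big(\hat\gamma_k\,\bar\Phi^{-1}\big(\hat\chi_k(h)/2\big)\Big)\xrightarrow{p}\chi(h).
\]
\end{corollary}

This follows at once from (\ref{chitheta}) and (\ref{wrong}). The correction requires no knowledge of $\lambda$, but it does use the known marginal distribution. If the margins are standardized by ranks within the same sample, then $\hat\chi_k$ is unchanged while the Hill estimator is forced towards $1$, and the correction is lost.

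\section{Appendix: Proofs}

We use two facts about a Poisson process $\Pi$ with finite intensity $\nu'$ (\citet{LP}, Theorems 4.1 and 18.7). For $\Psi\ge0$, the Mecke formula states that $E\sum_{f\in\Pi}\Psi(f,\Pi\setminus\{f\})=\int E\Psi(f,\Pi)\,\nu'(df)$. For square integrable $\Psi(\Pi)$, the Poincar\'e inequality states that
\[
\var\Psi(\Pi)\le\int E\{\Psi(\Pi\cup\{f\})-\Psi(\Pi)\}^2\,\nu'(df).
\]
The constant $C$ may change from line to line.

\subsection{Appendix A: Proof of Theorem \ref{thm.general}}

Let $\Pi$ consist of those functions $f_j-\log m$ for which $K\ge1$. By (\ref{hom}), it is a Poisson process with intensity $\nu/m$ on $\{K\ge1\}$. For a local function $F$, put
\[
S(F)=K_F(\log(X/m))=K_F(\max\Pi),\qquad \Rem(\Pi)=K_F(\max\Pi)-\sum_{f\in\Pi}K_F(f).
\]

\begin{Proposition}\label{prop.red}
For $m\ge1$ and any measurable set $\mathcal S$, with $C$ depending only on $\#H_F$,
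\begin{gather}
E|\Rem(\Pi\cap\mathcal S)|\le C\nu[K;\mathcal S]/m^2,\label{red1}\\
E|\Rem(\Pi)-E\Rem(\Pi)|\le Cc_n/\sqrt m,\qquad E|S(F)-ES(F)|\le Cc_n.\label{red2}
\end{gather}
\end{Proposition}

\begin{proof}
For $s+H_F\subset\Lambda_n$, call $f$ \textit{active} at $s$ if it is positive somewhere on $s+H_F$. Add $f$ to any subset of $\Pi$. The term of $\Rem$ indexed by $s$ is unchanged unless both $f$ and some point of $\Pi$ are active at $s$. So $\Rem$ changes by at most
\[
\Gamma(f,\Pi)=3\,\#\{s:\ f\text{ and some point of }\Pi\text{ are active at }s\}.
\]
Now $f$ is active at no more than $\#H_F\,K(f)$ sites, and $\Pi$ has a point active at a given site with probability at most $\#H_F/m$. Hence $E\Gamma(f,\Pi)^j\le CK(f)^j/m$ for $j=1,2$.

Adding the points of $\Pi\cap\mathcal S$ one at a time and applying the Mecke formula gives (\ref{red1}). For $\Pi'=\Pi\cap\{K\le c_n\}$, the same argument and the Poincar\'e inequality give, by (\ref{cn}),
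\[
E|\Rem(\Pi)-\Rem(\Pi')|\le\frac{C\nu[K;K>c_n]}{m^2}\le\frac{Cc_n}m,\qquad
\var\Rem(\Pi')\le\frac{C\nu[K^2;K\le c_n]}{m^2}\le\frac{Cc_n^2}m.
\]
This proves the first bound in (\ref{red2}). The second follows because $\sum_{\Pi'}K_F$ has variance at most $c_n^2$ and $E\sum_{\Pi\setminus\Pi'}|K_F|\le c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
The proof of (\ref{red1}), applied to a single site, gives $EF(\log(X/m))=\nu[F]/m+O(m^{-2})$. Thus $\rho_{AB,m}(h)-\rho_{AB}(h)=O(1/m)$. With (\ref{red2}) it also gives $mS(F_A)/n^d\xrightarrow{p}\mu_1(A)$. When $S(F_A)>0$,
\[
\hat\rho_{AB,m}(h)-\rho_{AB,m}(h)=\frac{\frac{n^d}{n(h)}\{S(F_h)-ES(F_h)\}-\rho_{AB,m}(h)\{S(F_A)-ES(F_A)\}}{S(F_A)}.
\]
By (\ref{red2}), the vector (\ref{stat}) differs by $o_p(1)$ from $\sum_{f\in\Pi}K(f)\Xi_n(f)/c_n$ minus its mean. This centered Poisson sum has the characteristic function (\ref{cf}), with $(\xi,\Xi)$ replaced by $(K/c_n,\Xi_n)$ under $Q_n$. The integrand is continuous on a compact set containing all values of these pairs, so the result follows.
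\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.srd}]
We have $\nu[K^2]\sim n^d\sum_t\chi(t)$. The count $K_\infty=\#\{t\in\Z^d:f(t)>0\}$ is integrable on $\{f(0)>0\}$. So, whenever $x_n\to\infty$,
\[
\nu[K^2;K>x_n]\le n^d\,\nu[K_\infty;K_\infty>x_n,f(0)>0]=o(n^d).
\]
It follows that $c_n^2\sim(n^d/m)\sum_t\chi(t)$ and that $K/c_n\to0$ under $Q_n$. Every limit (\ref{cf}) is therefore Gaussian, with covariance matrix $\lim\nu[K^2\Xi_n\Xi_n^T]/\nu[K^2]$. By dominated convergence the corollary holds with
\[
\Sigma_{hh'}=\sum_{t\in\Z^d}\nu[\bar F_h(f)\bar F_{h'}(f(t+\cdot))],\qquad\bar F_h=(F_h-\rho_{AB}(h)F_A)/\mu_1(A).\qedhere
\]
\end{proof}

\subsection{Appendix B: Large clusters of the Brown-Resnick field}

Assume (\textbf M). Write $L=\log n$ and $\ell_R=\lambda\log(1+R)$. Let $\pi_R^s$ be the uniform distribution on $\{t:|t-s|\le R\}$, so that $\pi_0^s$ is the unit mass at $s$. Call a finitely supported $\bc:\Z^d\to\R$ with sum zero a \textit{contrast}. For contrasts,
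\begin{equation}\label{cov1}
\cov(\ip\bc W,\ip{\bc'}W)=-\ip\bc{\delta*\bc'}.
\end{equation}
We put $\sigma^2(\bc)=\var\ip\bc W$. By (\textbf M), $\delta(t)=\ell_{|t|}+o(L)$ uniformly in $|t|\le9n$. Averaging the logarithm over cubes gives
\begin{equation}\label{cov2}
\ip{\pi_R^s}{\delta*\pi_{R'}^t}=\ell_{\max(R,R',|s-t|)}+o(L)\qquad\text{uniformly in }R,R',|s-t|\le3n.
\end{equation}
All covariance estimates below come from (\ref{cov1}) and (\ref{cov2}), and their error terms are uniform.

The law of a Brown-Resnick field, and hence $\nu$, depends on the Gaussian field only through its variogram (\citet{KSH}, Theorem 2). With $G_t=W_t-\ip{\pi_n^0}W$ and $v_t=\var G_t$, we therefore have
\begin{equation}\label{rep}
\nu=\int e^{-a}P(a+G-v/2\in\cdot)\,da,\qquad v_t=\lambda L+o(L)\quad(|t|\le2n).
\end{equation}

We also use a form of the change of measure in \citet{DiM}. For a contrast $\bc$ and $\Psi\ge0$,
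\begin{equation}\label{cm}
\nu[\Psi(f)]=\nu\big[\Psi(f-\delta*\bc)\,e^{-\ip\bc f-\sigma^2(\bc)/2}\big].
\end{equation}
Indeed, tilting by $\ip\bc W$ in (\ref{br}) shifts $W$ by $\ip\bc\delta-\delta*\bc$. Removing the constant by (\ref{hom}) gives $\nu[e^{\ip\bc f}\Psi(f)]=e^{\sigma^2(\bc)/2}\nu[\Psi(f-\delta*\bc)]$. Now replace $\Psi$ by $e^{-\ip\bc f}\Psi$ and use (\ref{cov1}).

\subsubsection*{The tail of the cluster size on the logarithmic scale}

Fix $\varepsilon\in(0,1)$, let $r=\lfloor n^\varepsilon\rfloor$, and define the \textit{slope} of $f$ at $t$ by
\[
D_t(f)=\{f(t)-\ip{\pi_r^t}f\}/\ell_r.
\]
Given $\theta$ and $\eta>0$, let $K^{(\eta)}$ count the $t\in\Lambda_n$ with $f(t)>0$ such that either $|D_t-\theta|>\eta$ or $t$ lies within distance $L$ of $\Z^d\setminus\Lambda_n$. Put
\[
\psi(\alpha)=\alpha d+\frac\lambda{2\alpha}-\frac\lambda2.
\]

\begin{Proposition}\label{prop.upper}
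Let $\lambda/(2d)\le\alpha\le2$ and $\theta=1/\alpha$. Then $\nu[K^\alpha]\le n^{\psi(\alpha)+o(1)}$. For each $\eta>0$ there is $\eta_1>0$ such that, for large $n$ and all $x\ge r^{2d}$,
\begin{equation}\label{bad}
\nu(K^{(\eta)}>x)\le x^{-\alpha}n^{\psi(\alpha)-\eta_1}.
\end{equation}
\end{Proposition}

\begin{proof}
For $\zeta\in\{0,\pm\eta\}$ put
\[
\omega_t=\exp\{\theta f(t)+\zeta\ell_r(D_t-\theta)-\zeta^2\ell_r\}.
\]
For $\zeta=0$ this dominates $I\{f(t)>0\}$. For $\zeta=\pm\eta$ it dominates $I\{f(t)>0,\pm(D_t-\theta)>\eta\}$. Let $\Delta_t=W_t-\ip{\pi_r^t}W$, which has variance $\ell_r+o(L)$.

\textbf{Case $\alpha\le1$.} Use (\ref{rep}). Then $\ell_rD_t=\Delta_t+o(L)$ and $\cov(G_t,\Delta_t)=\ell_r+o(L)$. At $a=0$ this gives
\[
\log E\omega_t=(\theta^2-\theta)\lambda L/2-\zeta^2\ell_r/2+o(L).
\]
For $\Lambda\subset\Lambda_n$, let $T$ be the value of $\sum_{t\in\Lambda}\omega_t$ at $a=0$. Integrating over $a$ and using Jensen's inequality,
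\[
\nu\Big(\sum_{t\in\Lambda}\omega_t>x\Big)=x^{-\alpha}ET^\alpha\le x^{-\alpha}(\#\Lambda/n^d)^\alpha\,r^{-\alpha\lambda\zeta^2/2}\,n^{\psi(\alpha)+o(1)}.
\]
Take $\zeta=0$ and $\Lambda=\Lambda_n$. Since $K$ takes values in $\{0,\dots,n^d\}$, the moment bound follows. For (\ref{bad}), take $\zeta=\pm\eta$ with $\Lambda=\Lambda_n$, and then $\zeta=0$ with $\Lambda$ the boundary layer, which has $O(n^{d-1}L)$ sites.

\textbf{Case $\alpha>1$.} Let $\beta=\alpha-1\le1$, so that $\beta\theta=1-\theta$. We have
\begin{equation}\label{palm}
\nu[K^\alpha]=\sum_{s\in\Lambda_n}\nu[K^\beta;f(s)>0],\qquad
\nu(K^{(\eta)}>x)\le x^{-1}\sum_{s\in\Lambda_n}\nu(K^{(\eta)}>x,f(s)>0).
\end{equation}
On $\{f(s)>0\}$, $\nu$ is the law of $f(t)=\mathcal E+W_t-W_s-\delta(t-s)$. For dyadic $R\le n$, let $\Lambda$ be a subset of the shell $\{t:R\le|t-s|<2R\}$, and put $T_R=\sum_{t\in\Lambda}\omega_t$. If $\zeta\ne0$, assume $R\ge r$. Write
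\[
W_t-W_s=V+G'_t,\qquad V=\ip{\pi_R^s}W-W_s.
\]
Up to errors $o(L)$, we have $\var V=\var G'_t=\delta(t-s)=\ell_R$ and $\cov(V,G'_t)=0$. For $R\ge r$ we also have, to the same precision, $\cov(V,\Delta_t)=0$, $\cov(G'_t,\Delta_t)=\ell_r$ and $\ell_rD_t=\Delta_t$.

Take the factor $e^{(1-\theta)(\mathcal E+V)}$ out of $T_R^\beta$. Its mean is $\alpha e^{(1-\theta)^2\ell_R/2+o(L)}$, and tilting by it shifts $G'_t$ and $\Delta_t$ by $o(L)$. Jensen's inequality under the tilted law gives
\begin{align*}
ET_R^\beta&\le n^{o(1)}e^{(1-\theta)^2\ell_R/2}\Big(\#\Lambda\,e^{(\theta^2/2-\theta)\ell_R-\zeta^2\ell_r/2}\Big)^\beta\\
&=n^{o(1)}R^{\psi(\alpha)-d}\,(\#\Lambda/R^d)^\beta\,r^{-\beta\lambda\zeta^2/2}.
\end{align*}
Here $\psi(\alpha)-d=\beta(d-\lambda/(2\alpha))\ge0$, so $R^{\psi(\alpha)-d}\le n^{\psi(\alpha)-d}$. There are $O(L)$ shells and $x\mapsto x^\beta$ is subadditive. The moment bound thus follows from (\ref{palm}).

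For (\ref{bad}), the site $s$ and the shells with $R<r$ contain at most $x/2$ sites in total. In each other shell, the choices $\zeta=\pm\eta$ gain the factor $r^{-\beta\lambda\eta^2/2}$. The boundary layer meets such a shell in $O(R^{d-1}L)$ sites and gains the factor $C(L/r)^\beta$. Markov's inequality of order $\beta$ in (\ref{palm}) completes the proof.
\end{proof}

For $0<\kappa<d$, define
\[
\alpha(\kappa)=\max\Big\{\sqrt{\frac\lambda{2(d-\kappa)}},\ \frac\lambda{2d}\Big\},\qquad J(\kappa)=\psi(\alpha(\kappa))-\kappa\alpha(\kappa).
\]
Then $J(\kappa)=\sqrt{2\lambda(d-\kappa)}-\lambda/2$ if the first term attains the maximum, and $J(\kappa)=d-\lambda\kappa/(2d)$ if the second does. The function $J$ is continuous and strictly decreasing.

\begin{Proposition}\label{prop.lower}
If $k=n^{\kappa+o(1)}$ with $0<\kappa<d$ and $\alpha(\kappa)\le2$, then $\nu(K>k)=n^{J(\kappa)+o(1)}$.
\end{Proposition}

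\begin{proof}
Proposition \ref{prop.upper} gives the upper bound. For the lower bound, fix $0<\theta<\sqrt{2(d-\kappa)/\lambda}$ and put
\[
M_t=e^{\theta G_t-\theta^2v_t/2},\qquad T=n^{-d}\sum_{t\in\Lambda_n}M_t,\qquad dP_s=M_s\,dP.
\]
We claim that $P_s(T>n^\eta)\to0$ for every $\eta>0$, uniformly in $s\in\Lambda_n$. Under $P_s$, $T$ has the $P$-law of $n^{-d}\sum_tM_te^{\theta^2\cov(G_s,G_t)}$. Use the dyadic shells around $s$, adding $s$ to the first, and let $V_R=\ip{\pi_R^s}G$. On the shell of radius $R$,
\[
\cov(G_s,G_t)=\ell_n-\ell_R+o(L),\qquad\var(G_t-V_R)=\ell_R+o(L).
\]
Since $\var V_R=O(L)$, the event $\{\max_RV_R\le\eta'L\}$ has probability tending to one for every $\eta'>0$. The expectation of the above sum on this event is at most
\[
\sum_R(R/n)^{d-\lambda\theta^2/2}n^{\theta\eta'+o(1)}\le n^{\theta\eta'+o(1)}.
\]
Markov's inequality proves the claim.

Let $T'$ be the part of $T$ coming from sites with $|G_s-\theta\lambda L|\le\eta L$. This condition also has $P_s$-probability tending to one, so $E[T';T\le n^\eta]\to1$. Therefore $P(T'\ge1/2)\ge n^{-\eta}/3$ for large $n$. On this event, at least $n^{d-\lambda\theta^2/2-\theta\eta-o(1)}$ sites have $G_s\ge(\theta\lambda-\eta)L$. For small $\eta$ this number exceeds $k$. In (\ref{rep}), all these sites have $f(s)>0$ once $a>(\lambda/2-\theta\lambda+2\eta)L$. Hence $\nu(K>k)\ge n^{\theta\lambda-\lambda/2-3\eta}/3$. Letting $\eta\downarrow0$ and $\theta\uparrow\sqrt{2(d-\kappa)/\lambda}$ settles the first branch of $J$.

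On the second branch, $\alpha=\lambda/(2d)>1$, $\psi(\alpha)=d$ and $\kappa<\kappa_*=d-2d^2/\lambda$, the point where the branches meet. Let $R=\lfloor n^{\kappa/\kappa_*}\rfloor$. By the first part, the set of $f$ that are positive at more than $k$ sites of a given cube of side $R$ has measure at least $R^dk^{-\alpha}n^{-o(1)}$. Summing over $\lfloor n/R\rfloor^d$ disjoint cubes gives
\[
\nu[K;K>k]\ge k^{1-\alpha}n^{d-o(1)}.
\]
By Proposition \ref{prop.upper}, $\nu[K;K>kn^\eta]\le(kn^\eta)^{1-\alpha}n^{d+o(1)}$ is negligible in comparison. So $kn^\eta\nu(K>k)\ge k^{1-\alpha}n^{d-o(1)}$ for every $\eta>0$.
\end{proof}

From now on let $w(x)=x^p\wedge x^q$ with $0<q<p$, and $U(k)=\nu[w(K/k)]$. If $q\le\alpha(\kappa)\le p\wedge2$, then
\begin{equation}\label{U}
k=n^{\kappa+o(1)}\quad\Longleftrightarrow\quad U(k)=n^{J(\kappa)+o(1)}.
\end{equation}
Indeed, $\nu(K>k)\le U(k)\le k^{-\alpha}\nu[K^\alpha]$ with $\alpha=\alpha(\kappa)$. This gives the forward implication, and the upper bound on $k$ in the converse. The lower bound on $k$ holds because $U$ is decreasing and $U(n^{\kappa'})\ge n^{J(\kappa')-o(1)}$ for $0<\kappa'<\kappa$.

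\subsubsection*{The shape and size of a large cluster}

The next result is the main step. It turns the logarithmic estimates into exact limits.

\begin{theorem}\label{thm.cluster}
Let $k=n^{\kappa+o(1)}$ with $0<\kappa<d$ and $\alpha=\alpha(\kappa)\le2$, and put $\theta=1/\alpha$. Suppose $0<q<\alpha$, and either $p>\alpha$ or $p=\alpha>\lambda/(2d)$. Under the probability measure $dQ=w(K/k)\,d\nu/U(k)$, the following hold.
\begin{enumerate}
\item[(a)] $K_F/K\to EF(Y^\theta)$ in probability, for every local function $F$ that is a.s.\ continuous at $Y^\theta$.
\item[(b)] If $p>\alpha$, then $K/k$ converges in law to the density $\frac{(p-\alpha)(\alpha-q)}{p-q}\,w(x)x^{-\alpha-1}$ on $(0,\infty)$. If $p=\alpha$, then $K/k\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\varepsilon=\kappa/(4d)$ in the definition of $r$.

\medskip
\textbf{Step 1}. \textit{In $Q$-probability, $\log K/L\to\kappa$, and $K^{(\eta)}/K\to0$ for every $\eta>0$.}

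By Proposition \ref{prop.lower}, $U(k)\ge k^{-\alpha}n^{\psi(\alpha)-o(1)}$. On $\{K>kn^{\eta'}\}$ we have $w(K/k)\le n^{-\eta'(\alpha-q)}(K/k)^\alpha$. By Proposition \ref{prop.upper}, this event is negligible for every $\eta'>0$. If $p>\alpha$, the event $\{K<kn^{-\eta'}\}$ is treated in the same way. If $p=\alpha>\lambda/(2d)$, then $\psi'(\alpha)=\kappa$. For $\alpha'<\alpha$ close enough to $\alpha$,
\[
Q(K<kn^{-\eta'})\le n^{-\eta'(\alpha-\alpha')}\frac{\nu[K^{\alpha'}]}{k^{\alpha'}U(k)}\le n^{-\eta'(\alpha-\alpha')+C(\alpha-\alpha')^2+o(1)}\to0.
\]
Finally, (\ref{bad}) gives $Q(K^{(\eta)}>kn^{-2\eta'},K\le kn^{\eta'})\le n^{(q+2\alpha)\eta'-\eta_1+o(1)}$, which tends to $0$ for small $\eta'$.

\medskip
\textbf{Step 2}. \textit{If $\varepsilon_n\downarrow0$, then $K(f\pm\varepsilon_n)/K(f)\to1$ in $Q$-probability.}

The ratio $w(K(f+\varepsilon_n)/k)/w(K(f)/k)$ is at least $1$, and by (\ref{hom}) its $Q$-mean is at most $e^{\varepsilon_n}$. The corresponding ratio for $-\varepsilon_n$ is at most $1$ and has mean $e^{-\varepsilon_n}$. So both tend to $1$ in probability. Now use $w(x')/w(x)\ge(x'/x)^q$ for $x'\ge x$.

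\medskip
\textbf{Step 3}. \textit{An approximate invariance.}

Under $Q$, draw $s_1,s_2$ independently and uniformly from $\{s\in\Lambda_n:f(s)>0\}$. Fix a finite set $H_0\ni0$, and let $y=(y^1,y^2)$ with $y^i=(f(s_i+h))_{h\in H_0}$. Let $\mathcal O=\{y:y^1_0>0,y^2_0>0\}$. For $x_1,x_2\in\R$ and contrasts $\bc^1,\bc^2$ supported in $H_0$, define $g=(g^1,g^2)$ and $\mathcal L$ by
\[
g^i_h=x_i-(\delta*\bc^i)(h),\qquad
\mathcal L_{\bc,x}(y)=\exp\Big\{-\sum_{i=1}^2\big(\ip{\bc^i}{y^i}+\theta x_i+\sigma^2(\bc^i)/2\big)\Big\}.
\]
We show that, for $M<\infty$ and bounded Lipschitz $\Psi\ge0$ vanishing off $\mathcal O$,
\begin{equation}\label{key}
E_Q\Psi(y)\ge E_Q\big[\Psi(y+g)\,(M\wedge\mathcal L_{\bc,x}(y))\big]-o(1).
\end{equation}

With $\Omega(f)=w(K/k)/K^2$, the left side is $U(k)^{-1}\sum_{s_1,s_2\in\Lambda_n}\nu[\Omega(f)\Psi(y)]$. Discard the terms with $|s_1-s_2|\le r$. To each other term apply (\ref{cm}) with
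\[
\bc=\sum_{i=1}^2\Big\{\bc^i(\cdot-s_i)+\frac{x_i}{\ell_r}\big(\pi_0^{s_i}-\pi_r^{s_i}\big)\Big\},\qquad\varphi=-\delta*\bc.
\]
By (\textbf M), $(\delta*\bc^i)(t)\to0$ as $|t|\to\infty$. Combining this with (\ref{cov2}) and $\ell_r\sim\lambda\varepsilon L$, we find, uniformly in $s_1,s_2$:
\begin{itemize}
\item $\varphi(s_i+h)=g^i_h+o(1)$ for $h\in H_0$;
\item $|\varphi|\le\varepsilon_n$ at all sites of $\Lambda_n$ at distance at least $r/2$ from $\{s_1,s_2\}$, for some $\varepsilon_n\downarrow0$;
\item $\sigma^2(\bc)=\sigma^2(\bc^1)+\sigma^2(\bc^2)+o(1)$, because the terms involving $x_i$ have variance $O(1/L)$;
\item $\ip\bc f=\sum_i\{\ip{\bc^i}{y^i}+x_iD_{s_i}(f)\}$.
\end{itemize}
After applying (\ref{cm}), restrict the integral to $\{f(s_1)>0,f(s_2)>0\}$. This gives
\[
E_Q\Psi(y)\ge E_Q\Big[I\{|s_1-s_2|>r\}\,\frac{\Omega(f+\varphi)}{\Omega(f)}\,\Psi(y+g+o(1))\,e^{-\ip\bc f-\sigma^2(\bc)/2}\Big].
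\]
By Step 1, $r^d/K\to0$ and $D_{s_i}\to\theta$ in probability. In particular, the indicator tends to $1$. Moreover,
\[
K(f-\varepsilon_n)-2(r+1)^d\le K(f+\varphi)\le K(f+\varepsilon_n)+2(r+1)^d,
\]
so $\Omega(f+\varphi)/\Omega(f)\to1$ in probability by Step 2. Truncation at $M$ and bounded convergence give (\ref{key}).

\medskip
\textbf{Step 4}. \textit{Proof of (a).}

First take $\Psi(y)=\prod_i\min\{(y_0^i)_+,1\}$ in (\ref{key}). The choice $\bc^1=\bc^2=0$, $(x_1,x_2)=(-x,1)$ gives
\[
\limsup Q(y_0^1>x+1)\le e^{-\theta(x-1)}.
\]
Next choose $\bc^1=\pm(\pi_0^h-\pi_0^0)$ and $\bc^2=0$, with $x_i$ such that $g_0^i=1$. This bounds $\limsup E_Q[M\wedge e^{\mp(y_h^1-y_0^1)}]$ by a constant independent of $M$. By symmetry in the two sites, $y$ is tight.

Let $P_*$ be a subsequential limit law. Letting $n\to\infty$ and then $M\to\infty$ in (\ref{key}),
\begin{equation}\label{key2}
\int\Psi(y)\,dP_*\ge\int\Psi(y+g)\mathcal L_{\bc,x}(y)\,dP_*.
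\end{equation}
By monotone convergence this extends to indicators of open subsets of $\mathcal O$. By outer regularity of $P_*$ it extends to Borel subsets, and hence to all Borel $\Psi\ge0$ vanishing off $\mathcal O$. If $P_*(y_0^1=0)$ were positive, then (\ref{key2}) with $\bc^i=0$ and $(x_1,x_2)=(x,1)$ would give $y_0^1$ an atom at every $x>0$. Thus $P_*(\mathcal O)=1$.

Since $\ip{\bc^i}{g^i}=\sigma^2(\bc^i)$, we have $\mathcal L_{\bc,x}(y-g)\mathcal L_{-\bc,-x}(y)=1$. Suppose that both $\Psi$ and $\Psi(\cdot+g)$ vanish off $\mathcal O$. Applying (\ref{key2}) with $(-\bc,-x)$ to $\Psi(\cdot+g)\mathcal L_{\bc,x}$ gives the reverse inequality, so (\ref{key2}) is then an equality.

Given $z_1,z_2\ge0$, take $x_i=z_i+\ip{\bc^i}\delta$, so that $g_0^i=z_i$, and take $\Psi(y)=\prod_ie^{\ip{\bc^i}{y^i}}I\{y_0^i>z_i\}$. The integrand on the right of (\ref{key2}) is constant on $\mathcal O$, and we obtain
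\[
\int\prod_{i=1}^2e^{\ip{\bc^i}{y^i}}I\{y_0^i>z_i\}\,dP_*=\prod_{i=1}^2\exp\big\{-\theta z_i-\theta\ip{\bc^i}\delta+\sigma^2(\bc^i)/2\big\}.
\]
These transforms identify $P_*$ as the law of two independent copies of $(Y_h^\theta)_{h\in H_0}$. So the first two moments of $K^{-1}\sum_{s\in\Lambda_n}F(f(s+\cdot))$ converge to $EF(Y^\theta)$ and its square. This sum differs from $K_F/K$ by at most $K^{(\eta)}/K$, which proves (a).

\medskip
\textbf{Step 5}. \textit{Proof of (b).}

Let $x>0$ and $\tau=e^{-\theta x}$. By (a), $K(f-x)/K(f)\to\tau$ in $Q$-probability. Let $\Psi$ be either $w$ or a smooth function with compact support in $(0,\infty)$. Then
\[
|\Psi(K(f-x)/k)-\Psi(\tau K/k)|\,/\,w(K/k)
\]
is bounded and tends to $0$ in $Q$-probability. By (\ref{hom}), $\nu[\Psi(K(f-x)/k)]=\tau^\alpha\nu[\Psi(K/k)]$. Hence
\begin{equation}\label{rv}
\nu[\Psi(\tau K/k)]=\tau^\alpha\nu[\Psi(K/k)]+o(U(k)),\qquad0<\tau<1.
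\end{equation}
This holds for every sequence $k=n^{\kappa+o(1)}$. Applying it to $k$ and to constant multiples of $k$, we get
\begin{equation}\label{rv2}
E_Q\Big[\frac{w(\tau K/k)}{w(K/k)}\Big]=\frac{U(k/\tau)}{U(k)}\to\tau^\alpha\qquad\text{for all }\tau>0.
\end{equation}

Suppose $p>\alpha$. The ratio inside the expectation equals $\tau^q$ if $\tau<1$ and $K/k\ge1/\tau$. It equals $\tau^p$ if $\tau>1$ and $K/k\le1/\tau$. Therefore, for $M>1$,
\[
\limsup Q(K/k\ge M)\le M^{q-\alpha},\qquad\limsup Q(K/k\le1/M)\le M^{\alpha-p}.
\]
So $K/k$ is tight in $(0,\infty)$. By (\ref{rv}), any limit law divided by $w$ is a measure homogeneous of degree $-\alpha$, that is, a multiple of $x^{-\alpha-1}dx$. Normalization determines the constant.

Suppose $p=\alpha$ and $\tau\ge2$. The ratio is at most $\tau^\alpha$ everywhere, and at most $2^{q-p}\tau^\alpha$ on $\{K/k\ge2/\tau\}$. By (\ref{rv2}), the probability of this event tends to $0$.
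\end{proof}

\subsection{Appendix C: Proofs of Theorems \ref{thm.main} and \ref{thm.random}}

Write $N(u)=\#\{s\in\Lambda_n:X_s>u\}$, and let $N_h(u)$ count the pairs $s,s+h\in\Lambda_n$ at which both values exceed $u$.

\begin{proof}[Proof of Theorem \ref{thm.main}]
For $\lambda<4d$, the function $J$ maps $(0,d-\lambda/8]$ onto $[0,d)$ if $\lambda\ge2d$, and onto $[0,b_c)$ if $\lambda<2d$. In cases (i) and (ii), let $\kappa$ solve $J(\kappa)=b$. The two formulas for $J$ show that $\alpha(\kappa)$ is the index $\alpha$ of the theorem. Also $\kappa=\theta(\psi(\alpha)-b)$, so
\[
d-b-\kappa=(1-\theta)(\lambda\theta/2-b).
\]
Each $Y_h^\theta$ has a density. Hence Theorem \ref{thm.cluster}(a) applies to $F_A$ and $F_h$, with limits $\mu_\theta(A)$ and $\mu_\theta(A)\rho^\theta_{AB}(h)$.

(i) Take $(p,q)=(2,1)$ and $k=c_n$, so that $Q=Q_n$. By (\ref{U}), $c_n=n^{\kappa+o(1)}$. We have $\theta<1$ and $\lambda\theta/2-b=\min\{\lambda/4-b/2,d-b\}>0$, so $c_n=o(n^d/m)$. By Theorem \ref{thm.cluster}, $\Xi_n$ converges in probability to the constant vector in (\ref{stable}). If $\alpha<2$, then $K/c_n$ has limiting density $(2-\alpha)(\alpha-1)w(x)x^{-\alpha-1}$. If $\alpha=2$, it tends to $0$. Theorem \ref{thm.general} now gives (\ref{stable}).

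(ii) Here $\lambda/(2d)<\alpha\le1$ and $\kappa=d-\lambda\theta^2/2$. Take $(p,q)=(1,\alpha/2)$ and let $k=k_n$ solve $U(k)=m$. By (\ref{U}), $k=n^{\kappa+o(1)}$. For $M\ge1$,
\begin{equation}\label{trunc}
P(K(f)>Mk\text{ for some }f\in\Pi)\le M^{-q},\qquad\nu[K;K\le Mk]\le Mkm.
\end{equation}
Let $\Pi'=\Pi\cap\{K\le Mk\}$, and let $F$ be as in Theorem \ref{thm.cluster}(a). By that result and (\ref{red1}),
\[
E\sum_{f\in\Pi'}|K_F-EF(Y^\theta)K|\le Mk\,E_Q|K_F/K-EF(Y^\theta)|=o(k),\qquad E|\Rem(\Pi')|\le CMk/m.
\]
As $M$ is arbitrary, $S(F)=EF(Y^\theta)\,T+o_p(k)$, where $T=\sum_{f\in\Pi}K(f)$. For $z>0$, Theorem \ref{thm.cluster}(b) gives
\[
-\log Ee^{-zT/k}=E_Q\Big[\frac{1-e^{-zK/k}}{w(K/k)}\Big]\to C_\alpha z^\alpha,
\]
with $0<C_\alpha<\infty$ and $C_1=1$. So $T/k$ has a strictly positive limit of the stated form, and both assertions follow.

(iii) Apply Proposition \ref{prop.upper} with $\alpha'=\sqrt{\lambda/(2d)}$, for which $\psi(\alpha')=b_c$. This gives
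\[
P(N(m)>0)\le\nu[K^{\alpha'}]/m\le n^{b_c-b+o(1)}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Remark \ref{rem.crit}]
For $\lambda=4d$ and $\kappa=(d-b)/2$ we have $\alpha(\kappa)=2$ and $J(\kappa)=b$. So $c_n=n^{\kappa+o(1)}$ by (\ref{U}). Apply Theorem \ref{thm.cluster}(b) with $(p,q)=(3,1)$ and $k=c_n$. The limiting density is constant on $(0,1)$, so $m/U(c_n)=E_Q\max\{1,c_n/K\}\to\infty$. For $0<\eta<1$ it follows that $Q_n(K>\eta c_n)\le U(c_n)/(\eta m)\to0$. Thus $\xi=0$ in Theorem \ref{thm.general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.random}]
We first choose a deterministic $m$ such that $N(m)/k$ is tight in $(0,\infty)$ and, for all $x\in\R$,
\begin{equation}\label{lln}
\frac{N(me^x)}{N(m)}\xrightarrow{p}e^{-\vartheta x},\qquad\frac{N_h(me^x)}{N(m)}\xrightarrow{p}e^{-\vartheta x}\chi_\vartheta(h).
\end{equation}
If $\kappa>d-\lambda/2$, let $n^dP(X_0>m)=k$. Then $c_n=o(k)$. For $\lambda<4d$ this is part of Theorem \ref{thm.main}(i). For $\lambda\ge4d$ it follows from $c_n^2\le\nu[K^2]/m\le n^{d+o(1)}/m$. The same holds at the thresholds $me^x$, so (\ref{red2}) gives $N(m)/k\xrightarrow{p}1$ and (\ref{lln}) with $\vartheta=1$.

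If $\kappa\le d-\lambda/2$, then $\alpha(\kappa)=1/\vartheta$. Take $(p,q)=(1,\alpha(\kappa)/2)$ and $m=U(k)$. By (\ref{U}), $b=J(\kappa)\in[\lambda/2,b_c)$. The proof of Theorem \ref{thm.main}(ii), at the thresholds $m$ and $me^x$, gives the tightness and (\ref{lln}).

By monotonicity, (\ref{lln}) holds locally uniformly in $x$. Hence $\log(u_n/m)$ is tight, $N(u_n)/k\xrightarrow{p}1$ and $\hat\chi_k(h)\xrightarrow{p}\chi_\vartheta(h)$.

Next, $\hat\gamma_k=k^{-1}\int_0^\infty N(u_ne^x)\,dx$. To obtain the limit $1/\vartheta$, it remains to show that $k^{-1}\int_{x_0}^\infty N(me^x)\,dx$ is small in probability for large $x_0$, uniformly in large $n$. In the first case its mean is $O(e^{-x_0})$. In the second case, use $N(me^x)\le\sum_{f\in\Pi}K(f-x)$ for $x\ge0$, together with (\ref{trunc}) and
\[
\nu[K(f-x);K(f)\le Mk]\le\nu[K(f-x);K(f-x)\le Mk]\le e^{-x}Mkm.
\]
Outside an event of probability at most $M^{-q}$, the mean is thus at most $Me^{-x_0}$. This proves (\ref{wrong}).

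Finally, let $\lambda<4d$ and $\kappa>d-\lambda/2$, and put $m_x=m\exp(xc_n/k)$. Fix $x\in\R$ and work at the base threshold $m/2$, whose normalizing constant (\ref{cn}) lies in $[c_n,2c_n]$. Each of $N(m_x)-N(m)$ and $N_h(m_x)-N_h(m)$ has the form $S(F_n)$ for a local function $F_n$. For every small $\eta>0$ and large $n$,
\[
|K_{F_n}(f)|\le2\{K(f-\log2+\eta)-K(f-\log2-\eta)\}.
\]
So $K_{F_n}/K\to0$ in $Q$-probability by Theorem \ref{thm.cluster}(a). By (\ref{red2}) and the characteristic function computed in Appendix A, $S(F_n)-ES(F_n)=o_p(c_n)$. The means are found from
\[
P(X_0>u)=1-e^{-1/u},\qquad P(X_0>u,X_h>u)=1-2e^{-1/u}+e^{-(2-\chi(h))/u}.
\]
We obtain
\[
\frac{N(m_x)-N(m)}{c_n}\xrightarrow{p}-x,\qquad\frac{N_h(m_x)-N_h(m)}{c_n}\xrightarrow{p}-x\chi(h),
\]
again locally uniformly by monotonicity. Since $N(m)-k=O_p(c_n)$, we have $u_n=m_{x_n}$ with $x_n$ tight. As $N_h(m)/N(m)\xrightarrow{p}\chi(h)$, the terms in $x_n$ cancel in the ratio, and
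\[
\frac{N_h(u_n)}{N(u_n)}-\frac{N_h(m)}{N(m)}=o_p(c_n/k).
\]
Since $k\sim n^d/m$, the last assertion follows from (\ref{stable}).
\end{proof}

\end{document}
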